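\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Conformal dimension as a critical exponent]{On the conformal dimension as a critical exponent: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrasco Piaggio proved that the Ahlfors regular conformal dimension of a compact, doubling and uniformly perfect metric space equals the critical exponent $Q_N$ of its combinatorial modulus. We give a short, self-contained proof of this theorem. It uses two explicit linear operations on finite graphs, one which refines functions and one which refines measures. Neither a hyperbolic filling nor an estimate for paths running through several scales is needed.
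\end{abstract}

\maketitle

\begin{quote}
\footnotesize{\textsc{Keywords}: conformal dimension, combinatorial modulus, Ahlfors regular, doubling measure, partition of unity.}
\end{quote}

\tableofcontents

\section{Introduction}

This note concerns the problem of lowering the dimension of a compact metric space $(X,d)$, with at least two points, by a quasisymmetric change of distance. A distance $\theta$ on $X$ belongs to the \emph{conformal gauge} $\mathcal J(X,d)$ if, for some increasing homeomorphism $\eta$ of $[0,\infty)$,
\[
\frac{\theta(x,y)}{\theta(x,z)}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)\qquad\text{whenever }z\ne x.
\]
It is \emph{Ahlfors $p$-regular}, where $p>0$, if some Radon measure gives every $\theta$-ball of radius $r\le\diam_\theta X$ a mass comparable to $r^p$. We write $\mathcal J_{AR}(X,d)$ for the set of Ahlfors regular distances in the gauge. The infimum of their exponents $p$ is the \emph{Ahlfors regular conformal dimension} $\dim_{AR}(X,d)$. This is the version, due to Bourdon and Pajot \cite{BP}, of Pansu's conformal dimension \cite{Pa}. See \cite{MT} for its role in the study of hyperbolic groups and fractals.

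Carrasco Piaggio \cite{Ca} showed that this invariant can be read from a sequence of finite graphs. We recall his definitions. Fix $\kappa\ge1$, $b>1$ and $\lambda\ge4$ (in \cite{Ca} one takes $\lambda\ge32$). For $i\ge1$, let $\mathcal U_i$ be a finite covering of $X$ by sets $U_u$, indexed by their \emph{centers} $u\in X$, such that
\[
B(u,\kappa^{-1}b^{-i})\subset U_u\subset B(u,\kappa b^{-i}),
\]
and such that the \emph{inner balls} $B(u,\kappa^{-1}b^{-i})$ are pairwise disjoint. The centers are the vertices of a graph $G_i$. Two of them are \emph{neighbors}, written $u\sim u'$, if $B(u,\lambda\kappa b^{-i})$ meets $B(u',\lambda\kappa b^{-i})$; in particular $u\sim u$. Vertices of different graphs are regarded as different, even when they occupy the same point of $X$. If $\mathcal J_{AR}(X,d)\neq\emptyset$, there is a number $N$, independent of $i$, such that every vertex has at most $N$ neighbors, itself included (see Section \ref{notation}).

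For a vertex $u$ of $G_i$ and $k\ge1$, let $\Gamma_k(u)$ be the family of paths of $G_{i+k}$ whose first vertex lies in $U_u$ and whose last vertex lies outside $B(u,2\kappa b^{-i})$. A function $\rho\ge0$ on the vertices of $G_{i+k}$ is \emph{admissible} for $\Gamma_k(u)$ if $\ell_\rho(\gamma):=\sum_{v\in\gamma}\rho(v)\ge1$ for every $\gamma\in\Gamma_k(u)$. For $p>0$, put
\[
\Mod_p\Gamma_k(u):=\inf_{\rho\text{ admissible}}\sum_v\rho(v)^p,
\qquad
M_{p,k}:=\sup_{i\ge1}\ \max_{u\in G_i}\ \Mod_p\Gamma_k(u).
\]
The \emph{critical exponent} is
\[
Q_N:=\inf\Big\{p>0:\ \liminf_{k\to\infty}M_{p,k}=0\Big\}.
\]
We prove the two statements below. The first is an explicit form of the difficult half of the second.

\begin{theorem}[Small modulus at one scale]\label{onescale}
Let $(X,d)$ be a compact metric space with $\mathcal J_{AR}(X,d)\ne\emptyset$, and let $p>0$. Suppose that for some $k$ with $b^k\ge\max\{4\lambda,\kappa^2\}$ we have
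\[
M_{p,k}<\varepsilon_p:=\frac1{4N^2(4N)^p}.
\]
Then $\mathcal J(X,d)$ contains an Ahlfors $p$-regular distance.
\end{theorem}

\begin{theorem}[Carrasco Piaggio]\label{main}
For every compact metric space $(X,d)$ with $\mathcal J_{AR}(X,d)\ne\emptyset$, we have $\dim_{AR}(X,d)=Q_N$.
\end{theorem}

Theorem \ref{main} is Theorem 1.2 of the April 2012 arXiv version of \cite{Ca}, to which our section numbers refer, and Theorem 1.3 of the published version. Keith and Kleiner obtained a similar result in unpublished work, and both build on ideas of Keith and Laakso \cite{KL}. Kigami \cite{Ki1} later proved a version within his theory of weighted partitions. Murugan \cite{Mu} extended the theorem to the conformal Assouad dimension of compact doubling spaces. Esmayli, Schardine and Shanmugalingam \cite{ESS} gave a simplified exposition of the original argument, which relies on \cite{Sh}. Recently Nekrashevych \cite{Ne} found a simpler proof in the special case of limit spaces of contracting self-similar groups.

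The proofs in \cite{Ca,Mu,ESS} join the graphs $G_i$ into a hyperbolic filling and construct on it a weight satisfying four hypotheses. A separate theorem turns this weight into a distance. In \cite{Ca}, the weight is corrected in several rounds so that neighbors have comparable weights. Then the length of an arbitrary path in the filling is bounded from below, by cutting the path into pieces and lifting them one level at a time.

Our argument avoids all of these steps. It is enough to find a doubling measure $\mu$ for which $\mu(B(x,d(x,y)))^{1/p}$ is comparable to a distance. Keep only every $k$-th graph, and give each vertex $v$ a parent $\hat v$ in the preceding graph.
\begin{enumerate}
\item Admissible functions give a partition of unity, and hence an operator $P$ which carries functions from one graph to the next. It satisfies a pointwise gradient bound $\nabla Pf(v)\le\sigma(v)\nabla f(\hat v)$, where $\sigma^p$ has sum at most $1/4$ over the children of any vertex.
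\item Divide the mass of each vertex among its children, and then run one step of a lazy random walk. This produces a doubling measure whose discrete masses satisfy $m(v)\ge\sigma(v)^pm(\hat v)$.
\end{enumerate}
Thus $P$ preserves the inequality $\nabla f\le m^{1/p}$. Iterating $P$ gives functions on $X$, and the supremum of their increments is the required distance.

Several ingredients are borrowed. The correspondence between doubling measures and regular distances goes back to David and Semmes \cite{DS}; see also \cite[Chapter 14]{He}. Building a doubling measure by subdividing masses and then moving mass between neighbors is the method of Vol'berg and Konyagin \cite{VK} (see also \cite{Wu}), which is adapted in both \cite{Ca} and \cite{Mu}. Refining functions with a partition of unity of small energy is familiar from the construction of energies on fractals \cite{KZ,Ki2}. The passage to every $k$-th graph, the use of a maximum of admissible functions, and the test function for the easy inequality $Q_N\le\dim_{AR}$ come from \cite{Ca}. To our knowledge, two things are new in this proof. One is the use of the iterated gradient bound in place of the analysis of paths. The other is the linear formula \eqref{walk} in place of the case-by-case correction of weights. The description of the whole gauge in \cite[Theorem 1.1]{Ca} is neither used nor reproved.

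\subsection{Outline of the paper}
Section \ref{notation} collects standard facts on doubling measures, with proofs. Section \ref{construction} carries out the two steps above and proves Theorem \ref{onescale}. In Section \ref{dimension} we deduce Theorem \ref{main}, and also an explicit lower bound for the moduli at $p=Q_N$.

\subsection{Notation and some standard facts}\label{notation}
The symbol $B(x,r)$ denotes an open ball for $d$, with $B(x,0)=\emptyset$. We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of the points, radii and levels involved, and $A\asymp A'$ if $A\lesssim A'\lesssim A$.

From now on $\mathcal J_{AR}(X,d)\ne\emptyset$. The only result on quasisymmetric maps that we quote is the elementary half of \cite[Corollary 14.15]{He}: such a space has the following two properties.
\begin{itemize}
\item It is \emph{doubling}: the cardinality of a $tr$-separated subset of a ball of radius $r$ is bounded in terms of $t>0$ alone. This gives the bound $N$ above.
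\item It is \emph{uniformly perfect}: there is $K_P>1$ such that $B(x,r)\setminus B(x,r/K_P)\ne\emptyset$ for $0<r\le\diam X$. After enlarging $K_P$, this holds for $0<r\le R_0:=\max\{\kappa,\diam X\}$.
\end{itemize}

A nonzero finite Borel measure $\mu$ is \emph{doubling} if $\mu(B(x,2r))\lesssim\mu(B(x,r))$ for all $x$ and $r>0$. In that case $\mu(B(x,r))\asymp\mu(B(x',r'))$ whenever $d(x,x')\lesssim r\asymp r'$. Moreover, there are $\alpha,\beta>0$ such that
\begin{equation}\label{growth}
\left(\frac rR\right)^\beta\lesssim\frac{\mu(B(x,r))}{\mu(B(x,R))}\lesssim\left(\frac rR\right)^\alpha
\qquad(0<r\le R\le R_0).
\end{equation}
The first inequality is the doubling property iterated. For the second, put $c=1/(4K_P)$ and choose $y$ with $2cR\le d(x,y)<R/2$. The ball $B(y,cR)$ lies in $B(x,R)\setminus B(x,cR)$ and carries at least a fixed fraction $c'>0$ of $\mu(B(x,R))$. So $\mu(B(x,cR))\le(1-c')\mu(B(x,R))$, and we iterate.

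\begin{lemma}[Measures and distances]\label{dictionary}
A distance $\theta$ on $X$ is an Ahlfors $p$-regular element of $\mathcal J(X,d)$ if and only if there is a doubling measure $\mu$ on $(X,d)$ such that
\begin{equation}\label{DS}
\theta(x,y)^p\asymp\mu\big(B(x,d(x,y))\big)\qquad(x,y\in X).
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{DS}. By \eqref{growth}, $\theta$ is in the gauge, with $\eta(t)=C\max\{t^{\alpha/p},t^{\beta/p}\}$. Fix $x$ and let $E_s:=\{y:\mu(B(x,d(x,y)))<s\}$. If $0<s\le\mu(X)$, choose $r>0$ with $\mu(B(x,r))<s\le\mu(B(x,2r))$. Then $B(x,r)\subset E_s\subset B(x,2r)$, so $\mu(E_s)\asymp s$. If $s>\mu(X)$, then $E_s=X$. The $\theta$-ball $B_\theta(x,t)$ lies between $E_{t^p/C}$ and $E_{Ct^p}$, so its measure is comparable to $t^p$ for $t\le\diam_\theta X$.

Conversely, let $\theta\in\mathcal J(X,d)$ be $p$-regular with measure $\mu$. For $y\ne x$,
\[
B_\theta\Big(x,\frac{\theta(x,y)}{\eta(1)}\Big)\subset B(x,d(x,y))\subset B(x,2K_Pd(x,y))\subset B_\theta\big(x,\eta(2K_P)\theta(x,y)\big).
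\]
Hence both middle balls have measure comparable to $\theta(x,y)^p$, which gives \eqref{DS}. Given $r\le\diam X$, a choice of $y$ with $r/K_P\le d(x,y)<r$ shows that $\mu(B(x,2r))\lesssim\mu(B(x,r))$. For larger $r$ both balls equal $X$.
\end{proof}

\section{Construction of regular distances in the gauge}\label{construction}

Throughout this section $p$ and $k$ are as in Theorem \ref{onescale}, and implicit constants may depend on them.

\subsection{Some properties of the graphs}
For $n\ge1$, let $V_n$ be the vertex set of $G_{nk}$ and let $r_n:=\kappa b^{-nk}$. Since $\lambda\ge4$ and $b^k\ge4\lambda$, we have $r_{n+1}\le r_n/16$ and
\begin{align}
u,u'\in V_n,\quad d(u,u')<4r_n\quad&\Longrightarrow\quad u\sim u',\label{near}\\
v,v'\in V_{n+1},\quad v\sim v'\quad&\Longrightarrow\quad d(v,v')<r_n/2.\label{short}
\end{align}
For $x\in X$ and $n\ge1$, choose $x_n\in V_n$ with $x\in U_{x_n}$, taking $x_n=u$ if $x$ lies in the inner ball of $u\in V_n$. Thus $d(x,x_n)<r_n$. The \emph{parent} of $v\in V_{n+1}$ is $\hat v:=v_n$, and $v$ is a \emph{child} of $\hat v$.

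Every $u\in V_n$ has a child. Indeed $d(u,u_{n+1})<r_{n+1}\le\kappa^{-2}r_n$, so $u_{n+1}$ lies in the inner ball of $u$. As $X$ is doubling, the number of children of a vertex is at most a constant $D$, which depends on $k$ but not on $n$.

For $f:V_n\to\R$ and $u\in V_n$, put
\[
\nabla f(u):=\max_{u'\sim u}|f(u')-f(u)|.
\]

\subsection{Refining functions}
The hypothesis on the modulus is used only in the next lemma.

\begin{lemma}[Gradient control]\label{functions}
For every $n\ge1$ there are a linear map $P:\R^{V_n}\to\R^{V_{n+1}}$ and a function $\sigma:V_{n+1}\to[0,\infty)$ such that:
\begin{enumerate}
\item[(i)] $Pf(v)$ is a convex combination of the values $f(u)$ with $d(u,v)<2r_n$;
\item[(ii)] $\nabla Pf(v)\le\sigma(v)\,\nabla f(\hat v)$ for all $f$ and all $v\in V_{n+1}$;
\item[(iii)] the sum of $\sigma^p$ over the children of any vertex of $V_n$ is at most $1/4$.
\end{enumerate}
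\end{lemma}

\begin{proof}
For $u\in V_n$, choose $\rho_u$ admissible for $\Gamma_k(u)$ with $\sum_v\rho_u(v)^p\le\varepsilon_p$. In particular $\rho_u\le1/2$. For $v\in V_{n+1}$, let
\[
\psi_u(v):=\max\Big\{0,\ 1-\inf_\gamma\ell_{\rho_u}(\gamma)\Big\},
\]
where $\gamma$ runs over the paths of $G_{(n+1)k}$ which start in $U_u$ and end at $v$, and $\inf\emptyset=\infty$. Then:
\begin{itemize}
\item $\psi_u(v)=0$ if $d(u,v)\ge2r_n$, by admissibility;
\item $\psi_{\hat v}(v)\ge1/2$, because of the path consisting of $v$ alone;
\item $|\psi_u(v)-\psi_u(v')|\le\max\{\rho_u(v),\rho_u(v')\}$ if $v\sim v'$, because a path ending at one of these vertices can be extended to the other.
\end{itemize}
Define
\[
Pf(v):=\frac{\sum_u\psi_u(v)f(u)}{\sum_u\psi_u(v)},
\qquad
\sigma(v):=4N\max\{\rho_u(v'):\ u\sim\hat v,\ v'\sim v\}.
\]
Property (i) is clear. For (ii), let $v'\sim v$. Since $\sum_u\psi_u(v')\big(f(u)-Pf(v')\big)=0$,
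\[
Pf(v)-Pf(v')=\frac{\sum_u\big(\psi_u(v)-\psi_u(v')\big)\big(f(u)-Pf(v')\big)}{\sum_u\psi_u(v)}.
\]
If $\psi_u(v)\ne0$ or $\psi_u(v')\ne0$, then $d(u,\hat v)<2r_n+r_n/2+r_n$ by \eqref{short}, so $u\sim\hat v$ by \eqref{near}. The numerator therefore has at most $N$ nonzero terms. In each of them the first factor is at most $\sigma(v)/(4N)$ in absolute value. The second is at most $2\nabla f(\hat v)$, because $f(u)$ and $Pf(v')$ are both within $\nabla f(\hat v)$ of $f(\hat v)$. The denominator is at least $1/2$, and (ii) follows. Finally, for $u'\in V_n$,
\[
\sum_{v:\,\hat v=u'}\sigma(v)^p\le(4N)^p\sum_{u\sim u'}\ \sum_{v\in V_{n+1}}\ \sum_{v'\sim v}\rho_u(v')^p\le(4N)^pN^2\varepsilon_p=\frac14.\qedhere
\]
\end{proof}

\subsection{Refining measures}
The only property of $\sigma$ needed here is (iii).

\begin{lemma}[Mass control]\label{masses}
There are a function $m:\bigcup_nV_n\to(0,\infty)$ and a doubling measure $\mu$ on $X$ such that, for all $n\ge1$,
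\begin{align}
m(v)&\ge\sigma(v)^p\,m(\hat v)&&(v\in V_{n+1}),\label{lower}\\
m(x_n)&\asymp\mu(B(x,r_n))&&(x\in X).\label{ball}
\end{align}
\end{lemma}

\begin{proof}
By (iii), we can choose numbers $t(v)\ge2\sigma(v)^p+1/(2D)$ whose sum over the children of each vertex is exactly $1$. Put $K:=4ND$ and $m:=1$ on $V_1$. Given $m$ on $V_n$, define on $V_{n+1}$
\begin{equation}\label{walk}
h(v):=t(v)\,m(\hat v),\qquad m(v):=h(v)+\frac1K\sum_{v'\sim v}\big(h(v')-h(v)\big).
\end{equation}
In words, each parent divides its mass among its children, and then each child sends the fraction $1/K$ of its share to each of its neighbors. A child keeps at least half of its share, so
\begin{equation}\label{keep}
m(v)\ge\frac{h(v)}2\ge\Big(\sigma(v)^p+\frac1{4D}\Big)m(\hat v).
\end{equation}
This proves \eqref{lower}.

We claim that
\begin{equation}\label{harnack}
m(v)\le K\,m(v')\qquad\text{whenever }v\sim v'.
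\end{equation}
This holds on $V_1$. Assume it on $V_n$, and let $v\sim v'$ be distinct vertices of $V_{n+1}$. If $v''\sim v$, the parents of $v''$ and $v'$ are less than $3r_n$ apart by \eqref{short}, so they are neighbors. Since $1/(2D)\le t\le1$, it follows that $h(v'')\le2DK\,h(v')$. Hence
\[
m(v)\le h(v)+2ND\,h(v')=K\Big(\frac{h(v)}K+\frac{h(v')}2\Big)\le K\,m(v').
\]
The last inequality holds because $v'$ receives $h(v)/K$ from $v$ and keeps at least $h(v')/2$. This proves the claim.

The measures $\mu_n:=\sum_{u\in V_n}m(u)\delta_u$ all have the same total mass. Let $\mu$ be a weak limit of a subsequence. Passing from $\mu_n$ to $\mu_{n+1}$ moves mass by less than $3r_n/2$, so passing from $\mu_n$ to any later $\mu_l$ moves it by less than $2r_n$. Therefore
\[
m(x_n)\le\mu_l\big(\{y:d(x,y)\le3r_n\}\big),\qquad
\mu_l(B(x,r_n))\le\mu_n(B(x,3r_n))\le NK\,m(x_n),
\]
where the last step uses \eqref{near} and \eqref{harnack}. The lower bound concerns a closed set and the upper bound an open set, so both pass to $\mu$. The parent of $x_{n+1}$ is a neighbor of $x_n$ by \eqref{near}, so \eqref{keep} and \eqref{harnack} give $m(x_n)\le4DK\,m(x_{n+1})$. As $3r_{n+1}<r_n$, we obtain
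\[
\frac{m(x_n)}{4DK}\le m(x_{n+1})\le\mu(B(x,r_n))\le NK\,m(x_n).
\]
This proves \eqref{ball}. It also shows that $\mu(B(x,r_{n+1}))\asymp\mu(B(x,r_n))$ and that $\mu(B(x,r_1))\asymp1\asymp\mu(X)$. So $\mu$ is doubling.
\end{proof}

\subsection{Proof of Theorem \ref{onescale}}
With $m$ and $\mu$ as in Lemma \ref{masses}, put
\[
w:=m^{1/p},\qquad\Delta(x,y):=\mu\big(B(x,d(x,y))\big)^{1/p}.
\]
By Lemma \ref{functions}(ii) and \eqref{lower}, for every constant $T\ge0$,
\begin{equation}\label{invariant}
\nabla f\le Tw\ \text{ on }V_n\quad\Longrightarrow\quad\nabla Pf\le Tw\ \text{ on }V_{n+1}.
\end{equation}
Let $\mathcal F$ be the set of functions $F:X\to\R$ with $|F(z)-F(z')|\le\Delta(z,z')$ for all $z,z'\in X$, and define
\[
\theta(x,y):=\sup_{F\in\mathcal F}|F(x)-F(y)|.
\]
Then $\theta$ is symmetric, satisfies the triangle inequality, and $\theta\le\Delta$. If we show that $\theta\gtrsim\Delta$, then $\theta$ is a distance, and Lemma \ref{dictionary} completes the proof.

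Fix $x\ne y$ and let $R:=d(x,y)$. No constant below depends on $x$ or $y$. Let $j\ge1$ be the least integer with $6r_j\le R$. Since $X$ is bounded, $r_j\asymp R$. Define $f_n:V_n\to\R$ for $n\ge j$ by
\[
f_j:=\Delta(x,y)\,\mathbf 1_{B(x,R/2)},\qquad f_{n+1}:=Pf_n.
\]
If $\nabla f_j(u)\ne0$, then $d(u,x)\lesssim R$, so $w(u)\asymp\Delta(x,y)$ by \eqref{ball} and doubling. Thus $\nabla f_j\le Tw$ for some constant $T$. By \eqref{invariant}, $\nabla f_n\le Tw$ for every $n\ge j$.

Let $z\in X$. By Lemma \ref{functions}(i) and \eqref{near}, $f_{n+1}(z_{n+1})$ is a convex combination of values of $f_n$ at neighbors of $z_n$. Hence $|f_{n+1}(z_{n+1})-f_n(z_n)|\le Tw(z_n)$. By \eqref{ball} and \eqref{growth}, $\sum_{l\ge n}w(z_l)\lesssim w(z_n)$. So the limit $F(z):=\lim_nf_n(z_n)$ exists, and
\begin{equation}\label{tail}
|F(z)-f_n(z_n)|\lesssim w(z_n)\qquad(n\ge j).
\end{equation}
Repeated use of Lemma \ref{functions}(i) shows that $f_n(z_n)$ is a convex combination of values of $f_j$ at vertices whose distance to $z$ is less than $2\sum_{l\ge j}r_l<3r_j\le R/2$. Consequently
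\[
0\le F\le\Delta(x,y),\qquad F(x)=\Delta(x,y),\qquad F=0\ \text{ outside }B(x,R).
\]
In particular $F(y)=0$. We now check that $|F(z)-F(z')|\lesssim\Delta(z,z')$ for all $z\ne z'$.

\smallskip\noindent\emph{First case: $d(z,z')\le r_j$.}
Take $n\ge j$ with $r_{n+1}<d(z,z')\le r_n$. Then $z_n\sim z'_n$ by \eqref{near}, so $|f_n(z_n)-f_n(z'_n)|\le Tw(z_n)$. By \eqref{tail}, \eqref{ball} and doubling,
\[
|F(z)-F(z')|\lesssim w(z_n)+w(z'_n)\asymp\Delta(z,z').
\]

\smallskip\noindent\emph{Second case: $d(z,z')>r_j$.}
We may assume that $z$ or $z'$ lies in $B(x,R)$, since otherwise $F$ vanishes at both. Then $B(x,R)\subset B(z,2R+d(z,z'))$, and $R\lesssim d(z,z')$. By doubling,
\[
|F(z)-F(z')|\le\Delta(x,y)\lesssim\Delta(z,z').
\]

So $F/C\in\mathcal F$ for a constant $C$ independent of $x$ and $y$, and therefore $\theta(x,y)\ge\Delta(x,y)/C$. \qed

\begin{remark}
The constants $D$ and $K$ grow with $k$. This does no harm, because they do not appear in the implication \eqref{invariant}, which is iterated without loss. They affect only the distortion and the regularity constant of $\theta$.
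\end{remark}

\section{Conformal dimension and the critical exponent}\label{dimension}

\subsection{Proof of Theorem \ref{main}}
We treat the two inequalities separately.

\begin{proof}[Proof of $Q_N\le\dim_{AR}(X,d)$]
This is the argument of \cite[Section 3.2]{Ca}, written in terms of \eqref{DS}. Let $p>\dim_{AR}(X,d)$. Choose $q<p$ and a $q$-regular distance $\theta\in\mathcal J(X,d)$, and let $\mu$ be the doubling measure given by Lemma \ref{dictionary}. In this proof the constants do not depend on $k$.

Let $u$ be a vertex of $G_i$, and put $R:=\kappa b^{-i}$ and $r:=b^{-k}R$. For a vertex $v$ of $G_{i+k}$, set
\[
\rho(v):=\left(\frac{\mu(B(v,r))}{\mu(B(u,R))}\right)^{1/q}\quad\text{if }v\in B(u,2R),
\qquad\rho(v):=0\quad\text{otherwise}.
\]
Let $v^1,\dots,v^l$ be a path of $\Gamma_k(u)$, stopped at its first vertex outside $B(u,2R)$. Then $v^1\in B(u,R)$, $d(v^1,v^l)\ge R$ and $d(v^s,v^{s+1})<2\lambda r$. By \eqref{DS} and doubling,
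\[
\mu(B(u,R))^{1/q}\lesssim\theta(v^1,v^l)\le\sum_{s<l}\theta(v^s,v^{s+1})\lesssim\sum_{s<l}\mu(B(v^s,r))^{1/q}.
\]
So a fixed multiple of $\rho$ is admissible.

The inner balls $B(v,\kappa^{-2}r)$ with $v\in B(u,2R)$ are disjoint and lie in $B(u,3R)$, so $\sum_v\rho(v)^q\lesssim1$ by doubling. For these $v$ we also have $\mu(B(u,R))\asymp\mu(B(v,R))$, so $\rho(v)^q\lesssim b^{-k\alpha}$ by \eqref{growth}. Writing $\rho^p=\rho^{p-q}\rho^q$, we conclude that
\[
M_{p,k}\lesssim b^{-k\alpha(p-q)/q}\longrightarrow0\qquad(k\to\infty).
\]
Hence $Q_N\le p$.
\end{proof}

\begin{proof}[Proof of $\dim_{AR}(X,d)\le Q_N$]
If $\liminf_kM_{p,k}=0$, then $M_{p,k}<\varepsilon_p$ for arbitrarily large $k$, because $\varepsilon_p$ does not depend on $k$. Theorem \ref{onescale} gives $\dim_{AR}(X,d)\le p$.
\end{proof}

\subsection{A lower bound at the critical exponent}
In \cite[Section 3.4]{Ca}, the positivity of the moduli at $p=Q_N$ is derived from a submultiplicative inequality. It can also be read directly from Theorem \ref{onescale}.

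\begin{corollary}
Suppose that $Q:=Q_N>0$. Then $M_{Q,k}\ge\varepsilon_Q$ for every $k$ with $b^k\ge\max\{4\lambda,\kappa^2\}$.
\end{corollary}

\begin{proof}
Fix such a $k$, and let $u$ be a vertex of $G_i$. A path of $\Gamma_k(u)$, stopped when it first leaves $B(u,2\kappa b^{-i})$, stays in $B(u,3\kappa b^{-i})$. So we may restrict attention to admissible functions supported in this ball. It contains at most $D'$ vertices of $G_{i+k}$, with $D'$ independent of $u$ and $i$. For $0<p<Q$, Theorems \ref{onescale} and \ref{main} and H\"older's inequality give
\[
\varepsilon_p\le M_{p,k}\le(D')^{1-p/Q}\,M_{Q,k}^{\,p/Q}.
\]
Now let $p$ increase to $Q$.
\end{proof}

\end{document}
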